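\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\Tm}{T_{\mathrm{max}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Boundedness in a chemotaxis model with local sensing]{A Short Proof of Global Boundedness in a Fully Parabolic Chemotaxis Model with Local Sensing and Asymptotically Non-degenerate Motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Lauren\c{c}ot proved that classical solutions to the fully parabolic Keller--Segel system with local sensing are global and bounded in every dimension when the motility is asymptotically non-degenerate. A shorter proof is given here. The signal is estimated with one explicit auxiliary function, whose mass, weighted by a cut-off of the signal, obeys a linear differential inequality. The density is then estimated with a monotonicity formula for its heat averages. Only local well-posedness and standard properties of the Neumann heat kernel are quoted. Stabilization for non-decreasing motilities is also recovered.
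\end{abstract}

\maketitle

\section{Introduction}

Given $\tau>0$ and a bounded domain $\Omega\subset\mathbb{R}^N$, $N\ge1$, with smooth boundary and outer unit normal $\mathbf n$, we study the problem
\begin{subequations}\label{ks}
\begin{align}
&\partial_t u=\Delta\big(u\gamma(v)\big) &&\text{in } (0,\infty)\times\Omega,\label{ks1}\\
&\tau\partial_t v=\Delta v-v+u &&\text{in } (0,\infty)\times\Omega,\label{ks2}\\
&\nabla\big(u\gamma(v)\big)\cdot\mathbf n=\nabla v\cdot\mathbf n=0 &&\text{on } (0,\infty)\times\partial\Omega,\label{ks3}\\
&(u,v)(0)=(u^{in},v^{in}) &&\text{in } \Omega.\label{ks4}
\end{align}
\end{subequations}
The model goes back to Keller and Segel \cite{KS}. Cells with density $u$ secrete a signal with concentration $v$ and diffuse at a rate $\gamma(v)$ set by the local value of the signal. The signal attracts the cells where $\gamma'<0$ and repels them where $\gamma'>0$.

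For non-increasing $\gamma$, global solvability has been studied by comparison methods based on the function $(I-\Delta)^{-1}u$, see \cite{FJ,FS,JLZ}. Without monotonicity, boundedness for motilities with positive upper and lower bounds was obtained by Tao and Winkler \cite{TW} in convex planar domains when $\gamma'$ is bounded, and by Xiao and Jiang \cite{XJ} in general. Unbounded motilities were treated by Jiang and Lauren\c{c}ot, first for $\tau=0$ \cite{JL0} and then for $\tau>0$ \cite{JL}. The purpose of this note is to simplify the proof of the results of \cite{JL}.

The hypotheses are those of \cite{JL}. The motility satisfies
\begin{equation}\label{hg}
\gamma\in C^3((0,\infty)),\qquad \gamma>0,
\end{equation}
the non-degeneracy condition is
\begin{equation}\label{ginf}
\liminf_{s\to\infty}\gamma(s)>1/\tau,
\end{equation}
and the data satisfy
\begin{equation}\label{ini}
u^{in},v^{in}\in W^{1,N+1}(\Omega),\qquad u^{in}\ge0,\quad u^{in}\not\equiv0,\quad v^{in}>0\ \text{ in }\bar\Omega.
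\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set $m\triangleq\|u^{in}\|_1/|\Omega|$. The main result is \cite[Theorem~1.1]{JL}.

\begin{theorem}\label{TH1}
Under \eqref{hg}, \eqref{ginf} and \eqref{ini}, there is exactly one global non-negative classical solution
\[
(u,v)\in C([0,\infty)\times\bar\Omega;\mathbb{R}^2)\cap C^{1,2}((0,\infty)\times\bar\Omega;\mathbb{R}^2)
\]
to \eqref{ks}. It satisfies $\|u(t)\|_1=m|\Omega|$ for $t\ge0$, and
\[
\sup_{t\ge0}\big\{\|u(t)\|_\infty+\|v(t)\|_\infty\big\}<\infty.
\]
\end{theorem}

The same estimates give \cite[Theorem~1.2]{JL}.

\begin{theorem}\label{TH2}
The conclusions of Theorem~\ref{TH1} remain valid if \eqref{ginf} is replaced by $\gamma'\ge0$. In that case,
\[
\lim_{t\to\infty}\big(\|u(t)-m\|_\infty+\|v(t)-m\|_{W^{1,\infty}}\big)=0.
\]
\end{theorem}

The proof in \cite{JL} has two parts. The first bounds $v$. It uses four auxiliary functions $w,\Psi,\psi,\eta$, each solving an elliptic or parabolic problem. A comparison argument and an iteration of elliptic estimates reduce the problem to an $L^1$-bound on $\Psi$. That bound is obtained from a functional with three terms, including an $H^{-1}$-norm of $u-m$. The second part bounds $u$ and is quoted from \cite{JLZ,XJ}. It relies on De~Giorgi-type H\"older estimates, Schauder theory, evolution operators for non-autonomous equations, and further energy estimates.

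For the first part we keep the plan of \cite{JL}: control $v$ by an auxiliary function, control the supremum of that function by its mass, and bound the mass. However, we need only one function $z$, an explicit time average of $\tau u\gamma(v)-v$. It differs from the combination $\tau\Psi-v$ of \cite{JL} by a bounded term, and Lemmas~\ref{lem.comp} and~\ref{lem.sup} are the counterparts of \cite[Lemmas~4.4 and~4.5]{JL}. The main new step is to estimate $\int_\Omega f(v)z\,\rd x$, where $f$ is a convex cut-off. The weight discards the region where $\gamma(v)$ is uncontrolled and keeps two thirds of the mass of $z$. Conservation of mass then closes the estimate, and no $L^2$-information on $u$ is needed.

The second part is proved here in full. As in \cite{JLZ,XJ}, we first show that $v$ is H\"older continuous. This follows from a monotonicity formula for heat averages of $u$. The classical device of freezing the diffusion coefficient then bounds $u$ directly. Time integrals of the diffusive flux potential, here $u\gamma(v)$, are a familiar tool in duality methods. The idea that the sign of $u$ allows one to get H\"older estimates by comparison with the heat equation is used in \cite{CGV,FMT,BDD}, and Lemma~\ref{lem.mono} is a version of it that needs no iteration. The Lyapunov functional used for Theorem~\ref{TH2} is that of \cite[Lemma~5.1]{JL}.

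Section~\ref{sec.2} collects the quoted results. Section~\ref{sec.3} introduces $z$, and Section~\ref{sec.4} bounds its mass, and hence $v$. Section~\ref{sec.5} bounds $u$. The theorems are deduced in Section~\ref{sec.6}.

\section{Preliminaries}\label{sec.2}

Local well-posedness is a standard consequence of Amann's theory \cite{Am}, see \cite[Proposition~2.1]{JLZ}.

\begin{proposition}\label{local}
Under \eqref{hg} and \eqref{ini}, problem \eqref{ks} has a unique maximal classical solution $(u,v)$, with $u\ge0$ and $v>0$. It is continuous on $[0,\Tm)\times\bar\Omega$ and of class $C^{1,2}$ on $(0,\Tm)\times\bar\Omega$, where $\Tm\in(0,\infty]$. If $u$ is bounded on $[0,\Tm)\times\bar\Omega$, then $\Tm=\infty$.
\end{proposition}

The solution is bounded on compact subintervals of $[0,\Tm)$. After moving the origin of time to a point of $(0,\Tm)$, we may and do assume that $u,v\in C^{1,2}([0,\Tm)\times\bar\Omega)$. The letter $C$ denotes positive constants independent of the time and space variables.

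Let $S(\sigma)=e^{\sigma\Delta}$ be the Neumann heat semigroup. It is a strongly continuous contraction semigroup on $C(\bar\Omega)$ that preserves constants. Its kernel $p(\sigma,x,y)$ is continuous and positive on $(0,\infty)\times\bar\Omega\times\bar\Omega$. We write $S'=\partial_\sigma S$, so that
\begin{equation}\label{comm}
S(\sigma)\Delta\varphi=S'(\sigma)\varphi\qquad\text{if }\varphi\in C^2(\bar\Omega)\text{ and }\nabla\varphi\cdot\mathbf n=0\text{ on }\partial\Omega.
\end{equation}

\begin{lemma}\label{lem.heat}
There are $\Lambda,\kappa>0$, depending only on $\Omega$, such that, for $0<\sigma\le\sigma'\le1$, $x,y\in\bar\Omega$ and $\varphi\in C(\bar\Omega)$,
\begin{align}
p(\sigma,x,y)+\sigma|\partial_\sigma p(\sigma,x,y)|&\le\Lambda\sigma^{-N/2}e^{-|x-y|^2/(\Lambda\sigma)},\label{gauss}\\
\|\nabla S(\sigma)\varphi\|_\infty&\le\Lambda\sigma^{-1/2}\|\varphi\|_\infty,\label{grad}\\
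S(\sigma)\varphi&\le(\sigma'/\sigma)^\kappa S(\sigma')\varphi\qquad\text{if }\varphi\ge0.\label{harn}
\end{align}
\end{lemma}

For \eqref{gauss} see \cite[Theorem~3.2.9]{Da} and \cite[Chapter~6]{Ou}, and for \eqref{grad} see \cite[Lemma~1.3]{Wi}. The Harnack inequality \eqref{harn} comes from the Li--Yau estimate, proved in \cite{LY} for convex boundaries and in \cite{Wa} for general smooth ones. That estimate provides $\beta,C>0$, depending only on $\Omega$, such that positive solutions $V$ of the Neumann heat equation satisfy
\[
\frac{|\nabla V|^2}{V^2}-\beta\frac{\partial_\sigma V}{V}\le C\Big(1+\frac1\sigma\Big).
\]
Dropping the gradient term shows that $\sigma^\kappa V$ is non-decreasing in $\sigma\in(0,1]$ for $\kappa=2C/\beta$, which is \eqref{harn}.

Set $\mL\triangleq\tau\partial_t-\Delta+1$ and $P(r)\triangleq e^{-r/\tau}S(r/\tau)$. Equation \eqref{ks2} reads $\mL v=u$, so
\begin{equation}\label{duh}
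v(t)=P(r)v(t-r)+\frac1\tau\int_0^rP(s)u(t-s)\,\rd s,\qquad 0<r\le t<\Tm.
\end{equation}
The following bounds are well known; the argument for the last one is that of \cite{Fu}.

\begin{lemma}\label{lem.mass}
There is $v_*>0$ such that, for $t\in[0,\Tm)$,
\begin{equation}\label{mass}
\|u(t)\|_1=m|\Omega|,\qquad \|v(t)\|_1\le M\triangleq\max\{m|\Omega|,\|v^{in}\|_1\},\qquad v(t)\ge v_*.
\end{equation}
\end{lemma}

\begin{proof}
The first two statements follow by integrating \eqref{ks1} and \eqref{ks2} over $\Omega$. Take $r=t$ in \eqref{duh}. If $t\le2\tau$, the first term is at least $e^{-2}\min v^{in}$. If $t>2\tau$, the part of the second term where $s\in[\tau,2\tau]$ is at least $e^{-2}m|\Omega|\min_{[1,2]\times\bar\Omega\times\bar\Omega}p$.
\end{proof}

\section{The auxiliary function}\label{sec.3}

In this section and the next we assume \eqref{ginf}. Fix $\delta>0$ and $s_0\ge\|v^{in}\|_\infty$ such that
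\begin{equation}\label{delta}
\tau\gamma(s)\ge1+\delta,\qquad s\ge s_0,
\end{equation}
and put
\[
g(t)\triangleq e^{-t/\tau}(u^{in}-v^{in}),\qquad G\triangleq\|u^{in}-v^{in}\|_\infty,\qquad B\triangleq(1+\delta)(s_0+G).
\]
Note that $|g|\le G$. The auxiliary function is
\begin{equation}\label{defz}
z(t,x)\triangleq B+\frac1\tau\int_0^te^{(s-t)/\tau}\big(\tau u\gamma(v)-v\big)(s,x)\,\rd s.
\end{equation}
It belongs to $C^{1,2}([0,\Tm)\times\bar\Omega)$, and $\nabla z\cdot\mathbf n=0$ on $\partial\Omega$ by \eqref{ks3}.

\subsection{Key identities}

\begin{lemma}\label{lem.id}
In $[0,\Tm)\times\bar\Omega$,
\begin{align}
\tau\partial_tz+z&=\tau u\gamma(v)-v+B,\label{ode}\\
\Delta z&=u-v-g,\label{ell}\\
\mL z&=(\tau\gamma(v)-1)u+g+B.\label{par}
\end{align}
\end{lemma}

\begin{proof}
Differentiating \eqref{defz} in time gives \eqref{ode}. By \eqref{ks1} and \eqref{ks2},
\[
\Delta\big(\tau u\gamma(v)-v\big)=\tau\partial_t(u-v)+(u-v).
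\]
Hence $\Delta z(t)=\int_0^t\partial_s\big[e^{(s-t)/\tau}(u-v)(s)\big]\,\rd s$, which is \eqref{ell}. Subtracting \eqref{ell} from \eqref{ode} gives \eqref{par}.
\end{proof}

\subsection{Pointwise estimates}

\begin{lemma}\label{lem.comp}
We have $z\ge\delta(v+G)$ in $[0,\Tm)\times\bar\Omega$.
\end{lemma}

\begin{proof}
By \eqref{par}, $\mL(z+v)=\tau u\gamma(v)+g+B\ge B-G$, and $(z+v)(0)\ge B$. The comparison principle gives $z+v\ge B-G$. Let $y\triangleq z-\delta(v+G)$. At points where $v\le s_0$, and in particular at $t=0$,
\[
y=(z+v)-(1+\delta)v-\delta G\ge B-(1+\delta)(s_0+G)=0.
\]
At points where $v>s_0$, \eqref{delta} and \eqref{par} give
\[
\mL y=(\tau\gamma(v)-1-\delta)u+g+B-\delta G\ge0.
\]
Thus $y_-\,\mL y\ge0$ everywhere, where $y_-\triangleq\max\{-y,0\}$. Integrating over $\Omega$ shows that $\|y_-\|_2$ is non-increasing in time. It vanishes at $t=0$, so $y\ge0$.
\end{proof}

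\begin{lemma}\label{lem.sup}
With $C_0\triangleq\Lambda e^{1/\delta}$, we have $\|z(t)\|_\infty\le C_0\|z(t)\|_1$ for $t\in[0,\Tm)$.
\end{lemma}

\begin{proof}
By \eqref{ell} and Lemma~\ref{lem.comp}, $-\Delta z\le v+G\le z/\delta$. In view of \eqref{comm}, the map $\sigma\mapsto e^{\sigma/\delta}S(\sigma)z(t)$ is therefore non-decreasing. With \eqref{gauss}, this yields
\[
0\le z(t)\le e^{1/\delta}S(1)z(t)\le C_0\|z(t)\|_1.\qedhere
\]
\end{proof}

\section{A uniform-in-time $L^1$-bound for $z$}\label{sec.4}

\begin{proposition}\label{prop.v}
Under \eqref{ginf}, both $\|z(t)\|_1$ and $\|v(t)\|_\infty$ are bounded on $[0,\Tm)$.
\end{proposition}

\begin{proof}
Set
\[
k\triangleq3C_0M,\qquad f(s)\triangleq\Big(1-\frac{s}{3k}\Big)_+^3,\qquad E\triangleq\int_\Omega f(v)z\,\rd x.
\]
On $[0,\infty)$, the function $f$ is convex and of class $C^2$, and it satisfies
\[
0\le f\le1,\qquad -1/k\le f'\le0,\qquad f(s)\ge1-s/k.
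\]
By Lemma~\ref{lem.sup} and \eqref{mass}, $k^{-1}\int_\Omega vz\,\rd x\le\|z\|_1/3$. Consequently,
\begin{equation}\label{equiv}
E\ge\frac23\|z\|_1\qquad\text{and}\qquad\frac1k\int_\Omega vz\,\rd x\le\frac E2.
\end{equation}
Next, since $f''\ge0$ and $f'(v)u\le0$,
\[
\tau\partial_tf(v)=f'(v)(\Delta v-v+u)\le\Delta f(v)+\frac vk.
\]
We multiply this inequality by $z\ge0$, integrate by parts twice, and use \eqref{ode} and \eqref{ell}:
\begin{align*}
\tau\frac{\rd E}{\rd t}+E&\le\frac1k\int_\Omega vz\,\rd x+\int_\Omega f(v)\big(\Delta z+\tau\partial_tz+z\big)\,\rd x\\
&\le\frac E2+\int_\Omega f(v)\big(u+\tau u\gamma(v)+G+B\big)\,\rd x.
\end{align*}
The function $f\gamma$ is continuous on $[v_*,\infty)$ and vanishes beyond $3k$, so it is bounded there. By \eqref{mass}, the last integral is at most a constant $C$. Therefore
\[
\tau\frac{\rd E}{\rd t}+\frac E2\le C,
\]
and $E$ is bounded. Lemmas~\ref{lem.comp} and~\ref{lem.sup} and \eqref{equiv} now give $\delta\|v\|_\infty\le C_0\|z\|_1\le\frac32C_0E$.
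\end{proof}

\section{Estimates under two-sided bounds on the motility}\label{sec.5}

In this section we drop \eqref{ginf} and assume instead that, for some constants $a$ and $b$,
\begin{equation}\label{ab}
0<a\le\gamma(v)\le b\qquad\text{in }[0,\Tm)\times\bar\Omega.
\end{equation}
We show that the solution is then global and bounded. This is essentially \cite[Theorem~1.2]{XJ}, with a different proof. Set
\[
c\triangleq b+1+\frac1\tau,\qquad r_0\triangleq\min\Big\{\frac1{2c},\frac{\Tm}{3}\Big\},\qquad\alpha\triangleq\min\Big\{\frac12,\frac1c\Big(\frac ac\Big)^\kappa\Big\}.
\]
Then $r_0<1/2$, and all arguments of $S$ below are at most $cr_0<1$, so Lemma~\ref{lem.heat} applies.

\subsection{A monotonicity formula}

\begin{lemma}\label{lem.mono}
For $t\in[r_0,\Tm)$ and $r\in(0,r_0]$,
\begin{equation}\label{rem}
0\le v(t)-P(r)v(t-r)\le Cr^\alpha\qquad\text{in }\bar\Omega.
\end{equation}
\end{lemma}

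\begin{proof}
Fix $t$ and a point of $\bar\Omega$, at which all functions below are evaluated. Define
\[
H(r)\triangleq\int_{ar}^{cr}S(\sigma)u(t-r)\,\rd\sigma\ge0,\qquad r\in(0,r_0].
\]
By \eqref{ks1}, \eqref{ks3} and \eqref{comm}, $S(\sigma)\partial_tu=S'(\sigma)[u\gamma(v)]$. Hence
\begin{align*}
H'(r)&=S(cr)\big[(c-\gamma(v))u\big](t-r)+S(ar)\big[(\gamma(v)-a)u\big](t-r)\\
&\ge S(cr)u(t-r),
\end{align*}
where we used \eqref{ab} and $c\ge b+1$. On the other hand, \eqref{harn} gives
\[
H(r)\le cr\Big(\frac ca\Big)^\kappa S(cr)u(t-r)\le\frac r\alpha H'(r).
\]
Thus $r^{-\alpha}H(r)$ is non-decreasing. Since $H(r_0)\le C$ by \eqref{gauss} and \eqref{mass}, we obtain $H(r)\le Cr^\alpha$. Using \eqref{harn} again, now with $1/\tau\le c$, we find
\[
0\le\int_0^rP(s)u(t-s)\,\rd s\le(c\tau)^\kappa\int_0^rS(cs)u(t-s)\,\rd s\le(c\tau)^\kappa H(r)\le Cr^\alpha.
\]
The claim follows from \eqref{duh}.
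\end{proof}

\subsection{H\"older continuity of the signal}

\begin{lemma}\label{lem.hold}
The function $v$ is bounded on $[0,\Tm)\times\bar\Omega$. Moreover, for $t\in[2r_0,\Tm)$, $s\in[0,r_0]$ and $x,y\in\bar\Omega$,
\begin{equation}\label{hold}
|v(t,x)-v(t-s,y)|\le C\big(|x-y|+\sqrt s\big)^\alpha.
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge r_0$, boundedness follows from \eqref{rem} with $r=r_0$, \eqref{gauss} and \eqref{mass}. For $t\le r_0$ it follows from continuity.

Let $r\triangleq|x-y|+\sqrt s$. As $v$ is bounded, it suffices to prove \eqref{hold} when $0<r\le r_0$. Then $s\le r^2\le r/2$. Put $\varphi\triangleq v(t-r)$. By \eqref{gauss} and \eqref{grad},
\[
\|\nabla P(\rho)\varphi\|_\infty\le C\rho^{-1/2},\qquad\|\partial_\rho P(\rho)\varphi\|_\infty\le C\rho^{-1},\qquad\rho\in(0,r_0].
\]
Since $\Omega$ is smooth, $x$ and $y$ are joined in $\bar\Omega$ by a path of length at most $C|x-y|$. Applying \eqref{rem} to the pairs $(t,r)$ and $(t-s,r-s)$, we get
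\begin{align*}
|v(t,x)-v(t-s,y)|&\le Cr^\alpha+\big|P(r)\varphi(x)-P(r-s)\varphi(y)\big|\\
&\le C\Big(r^\alpha+\frac{|x-y|}{\sqrt r}+\frac sr\Big)\le Cr^\alpha,
\end{align*}
because $\alpha\le1/2$.
\end{proof}

\subsection{Boundedness of the density}

Let $U(t)\triangleq\max_{s\in[0,t]}\|u(s)\|_\infty$, which is finite for $t<\Tm$.

\begin{proposition}\label{prop.u}
Under \eqref{ab}, there is $C_1>0$ such that, for $t\in[2r_0,\Tm)$ and $r\in(0,r_0]$,
\begin{equation}\label{frz}
\|u(t)-m\|_\infty\le C_1r^{-N/2}\|u(t-r)-m\|_1+C_1r^{\alpha/2}U(t).
\end{equation}
Furthermore, $\Tm=\infty$, and $u$ and $v$ are bounded on $[0,\infty)\times\bar\Omega$.
\end{proposition}

\begin{proof}
Fix $t$ and $x\in\bar\Omega$, and let $\lambda\triangleq\gamma(v(t,x))\in[a,b]$. For $s\in(0,r_0]$, \eqref{ks1} and \eqref{comm} give
\[
\frac{\rd}{\rd s}S(\lambda s)u(t-s)=S'(\lambda s)\big[(\lambda-\gamma(v))u\big](t-s).
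\]
The function $\gamma$ is Lipschitz continuous on $[v_*,\sup v]$. By \eqref{gauss} and \eqref{hold}, the modulus of the right-hand side at the point $x$ is therefore at most
\[
CU(t)\,s^{-1-N/2}\int_{\mathbb{R}^N}e^{-|x-y|^2/(\Lambda bs)}\big(|x-y|+\sqrt s\big)^\alpha\,\rd y\le CU(t)\,s^{\alpha/2-1}.
\]
Integration over $s\in(0,r)$ yields
\[
\big|u(t,x)-S(\lambda r)u(t-r)(x)\big|\le Cr^{\alpha/2}U(t).
\]
Since $S(\lambda r)m=m$ and $\lambda\ge a$, \eqref{frz} follows from \eqref{gauss}.

Now fix $r\in(0,r_0]$ with $C_1r^{\alpha/2}\le1/2$. As $\|u-m\|_1\le2m|\Omega|$, \eqref{frz} implies
\[
U(T)\le U(2r_0)+C+\frac{U(T)}2,\qquad T\in[2r_0,\Tm).
\]
Hence $u$ is bounded, and $\Tm=\infty$ by Proposition~\ref{local}. The bound on $v$ is part of Lemma~\ref{lem.hold}.
\end{proof}

\section{Proofs of Theorem~\ref{TH1} and Theorem~\ref{TH2}}\label{sec.6}

\begin{proof}[Proof of Theorem~\ref{TH1}]
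By \eqref{mass} and Proposition~\ref{prop.v}, $v$ takes its values in a compact subset of $(0,\infty)$. Thus \eqref{ab} holds by \eqref{hg}, and Proposition~\ref{prop.u} gives global existence and boundedness. Uniqueness and conservation of mass are contained in Proposition~\ref{local} and Lemma~\ref{lem.mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH2}]
If $\gamma$ is bounded, then \eqref{ab} holds with $a=\gamma(v_*)$ and $b=\sup\gamma$. Otherwise $\gamma(s)\to\infty$ as $s\to\infty$, so \eqref{ginf} holds, and \eqref{ab} follows as in the previous proof. In both cases Proposition~\ref{prop.u} applies, and the solution is global and bounded.

For the convergence, let $\phi(t)$ be the solution with zero mean to $-\Delta\phi=u-m$ with homogeneous Neumann conditions. Let $\Gamma(s)\triangleq\int_m^s(\gamma(\sigma)-\gamma(m))\,\rd\sigma$, which is non-negative. Using $\gamma'\ge0$ and $\int_\Omega(u-m)\,\rd x=0$, we find
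\begin{align*}
\frac12\frac{\rd}{\rd t}\|\nabla\phi\|_2^2&=-\int_\Omega\gamma(v)u(u-m)\,\rd x,\\
\tau\frac{\rd}{\rd t}\int_\Omega\Gamma(v)\,\rd x&=\int_\Omega\big(\gamma(v)-\gamma(m)\big)\big(\Delta v-(v-m)+(u-m)\big)\,\rd x\\
&\le\int_\Omega\gamma(v)(u-m)\,\rd x.
\end{align*}
Therefore
\[
\frac{\rd}{\rd t}\Big(\frac12\|\nabla\phi\|_2^2+m\tau\int_\Omega\Gamma(v)\,\rd x\Big)\le-a\|u-m\|_2^2,
\]
and $\int_0^\infty\|u(s)-m\|_2^2\,\rd s<\infty$. Given $\rho\in(0,r_0]$, we average \eqref{frz} over $r\in[\rho/2,\rho]$ to get
\[
\|u(t)-m\|_\infty\le C\rho^{-1-N/2}\int_{t-\rho}^t\|u(s)-m\|_1\,\rd s+C\rho^{\alpha/2},\qquad t\ge2r_0.
\]
Letting $t\to\infty$ and then $\rho\to0$ shows that $\|u(t)-m\|_\infty\to0$.

Finally, \eqref{grad} and the semigroup property give $\|P(s)\varphi\|_{W^{1,\infty}}\le\omega(s)\|\varphi\|_\infty$ for all $s>0$, with $\omega(s)\triangleq C(1+s^{-1/2})e^{-s/\tau}$. Since $\mL(v-m)=u-m$,
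\[
\|v(t)-m\|_{W^{1,\infty}}\le\omega(t)\|v^{in}-m\|_\infty+\frac1\tau\int_0^t\omega(s)\|u(t-s)-m\|_\infty\,\rd s.
\]
The right-hand side tends to zero as $t\to\infty$ by dominated convergence.
\end{proof}

\end{document}
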